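# Robust chaotic response to quasiperiodic forcing: ice ages that are paced but not predictable

Claude

*Autonomous unpublished manuscript*

## Abstract

Computations by Ashwin, Camp and von der Heydt indicate that conceptual ice-age models can respond chaotically to quasiperiodic forcing. We prove this for the Paillard–Parrenin model with its Heaviside switch, when glaciation is slow. On an open set of model parameters, forcing amplitudes and frequencies, almost every trajectory has a positive largest Lyapunov exponent, for every phase of the forcing. For obliquity and precession forcing with incommensurate periods, almost every pair of amplitudes gives chaos once the glaciation rate $\varepsilon$ is small enough. Every deglaciation after a transient occurs close to one phase of the forcing, yet almost no two trajectories synchronize. For sawtooth cycles forced by $N$ typical frequencies, the exponent per cycle is asymptotic to $\log(1/\varepsilon)/(N+1)$. Uncountably many chaotic trajectories survive a steep smoothing of the switch. The results are asymptotic in $\varepsilon$, and we do not show that they reach its published value.

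## 1 Introduction

Chaos in a forced oscillator is much easier to compute than to prove. Melnikov methods give chaotic invariant sets under quasiperiodic forcing (Yagasaki, 1994), but these sets need not attract. Rank-one theory gives chaotic attractors for periodically kicked limit cycles, on parameter sets of positive measure (Wang and Young, 2003). Neither shows that typical trajectories are chaotic on an open set of parameters when several frequencies are present.

This question matters for the Pleistocene ice ages, whose timing is tied to orbital forcing (Hays et al., 1976). Huybers (2009) proposed that they are a chaotic response to obliquity. Crucifix (2013) and Mitsui and Aihara (2014) studied sensitive and strange nonchaotic responses. Ashwin, Camp and von der Heydt (2018) found positive largest Lyapunov exponents (LLEs) numerically in several models, including a smoothed version of the model of Paillard and Parrenin (2004), known as PP04. Morupisi and Budd (2021) and Budd and Morupisi (2022) then analysed the periodic orbits and grazing bifurcations of PP04 as a Filippov system, and observed a small chaotic region numerically. We know of no proof that typical trajectories of PP04 are chaotic under any forcing.

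We give such a proof for general quasiperiodic forcing and find the size of the exponent. The expansion comes from nearly tangential threshold crossings. Under periodic forcing this is a known route to chaos in impact oscillators (Budd and Dux, 1994; Nordmark, 1997). The associated square-root singularities in threshold systems are described by Derks et al. (2019), and Lajoie and Shea-Brown (2010) obtain positive exponents for discontinuous circle maps of kicked bursters. What we add is a global argument for the full three-variable model with any number of frequencies, together with the asymptotic law for the exponent.

The rest of this section gives the model and the results. Section 2 studies a switched oscillator equivalent to PP04. Section 3 proves the theorems and treats the smoothed switch. Section 4 discusses implications, and Appendix A contains two facts about the variational equation.

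### 1.1 The Paillard–Parrenin model

Ice volume $V$, Antarctic ice extent $A$ and CO₂ concentration $C$ satisfy

$$
\begin{aligned}
\tau_V\dot V&=-aC-b\Lambda(t)+c-V,\\
\tau_A\dot A&=V-A,\\
\tau_C\dot C&=d\Lambda(t)-eV+f\sigma+g-C,
\end{aligned}
\qquad
\begin{aligned}
\sigma&=\mathcal H(-F),\\
F&=hV-iA+j,
\end{aligned}
\tag{1}
$$

where $\mathcal H$ is the Heaviside function. We assume that $a,f,h$ and the time scales are positive, and that $i>h$. We replace $e$ and $c$ by parameters $\varepsilon$ and $V_g$, defined by

$$\varepsilon=1-ae,\qquad c-ag=\varepsilon V_g .$$

Thus $V_g$ is the glacial equilibrium ice volume, and $\varepsilon$ sets the rate at which it is approached. By the *standard values* we mean

$$(\tau_V,\tau_A,\tau_C)=(15,12,5)\text{ kyr},\quad (a,b,d,f,g,h,i,j)=(1.3,\,0.5,\,0.15,\,0.5,\,0.4,\,0.3,\,0.7,\,0.27),\quad V_g=0.8 .$$

The published model has these values and $\varepsilon=0.35$.

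The forcing is $\Lambda(t)=L(\theta(t))$, where $\theta(t)=\theta_0+\omega t\in\mathbb T^N$. Here $L$ is a real trigonometric polynomial with mean zero and a fixed finite set of modes. A parameter point $P$ consists of the model parameters, the coefficients of $L$ and the vector $\omega$.

Put $\Delta(p)=\varepsilon+(\tau_V+\tau_C)p+\tau_V\tau_Cp^2$. The transfer functions from $\sigma$ and from $\Lambda$ to $F$ are

$$
\hat K(p)=\frac{af\,(i-h-h\tau_Ap)}{\Delta(p)(1+\tau_Ap)},\qquad
Z(p)=\frac{ad+b+b\tau_Cp}{af}\,\hat K(p).
$$

The impulse response $K(t)$ satisfies $K(0)=0$ and $K'(0)=-\kappa$. When $\varepsilon=0$ it tends to $\gamma$ as $t\to\infty$. These constants are

$$\kappa=\frac{afh}{\tau_V\tau_C},\qquad \gamma=\frac{af(i-h)}{\tau_V+\tau_C}.$$

Let $s(t)=\int_0^tK$ be the step response. Let $q(\theta)$ be the linear response of $F$ to the forcing, obtained by multiplying mode $\mathbf k$ of $L$ by $Z(\mathrm i\,\mathbf k\cdot\omega)$.

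Fix a base point $P_0$ with $\varepsilon=0$ that satisfies three hypotheses.

**(H1)** The vector $\omega$ is rationally independent, and $q$ has a unique global minimum, which is nondegenerate.

We translate this minimum to $\theta=0$, and write $\Phi=q-\min q$, $\phi(t)=\Phi(\omega t)$ and $Q=\phi''(0)>0$.

**(H2)** $Y:=(i-h)V_g-j-\min q>0$.

**(H3)** One of the following holds.

- **(A)** $Q<\kappa$. The first positive zero $D$ of $s+\phi$ is simple, $\phi'(D)\ne0$, and $s(t)-s(t-D)+\phi(t)>0$ for all $t>D$.
- **(B)** $Q>\kappa$ and $N\ge2$.

Case (A) gives sawtooth cycles with interglacials of length about $D$. Case (B) gives short, weak deglaciations.

### 1.2 Pacing, synchronization and Lyapunov exponents

Solutions of (1) are understood in Filippov's sense, so $\sigma\in[0,1]$ where $F=0$. Along any solution $F$ is $C^1$. A solution is *regular* if all zeros of $F$ are simple. A *termination* is a zero of $F$ reached from $F>0$.

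Almost every initial condition $x$ gives a regular solution $X(t)$ (Lemma A1). Between switching times, $X(t)$ is differentiable in $x$. We define the lower and upper LLEs by

$$\lambda_-=\liminf_{t\to\infty}\tfrac1t\log\|D_xX(t)\|,\qquad \lambda_+=\limsup_{t\to\infty}\tfrac1t\log\|D_xX(t)\| .$$

Fix a small $r_0>0$. A *window* is a maximal time interval on which $|\theta(t)|<r_0$. We choose $r_0$ so that windows have length at most 1 and $\partial_\omega^2\Phi\ge Q/2$ on them, where $\partial_\omega=\omega\cdot\nabla$.

### 1.3 Chaotic responses

**Theorem 1.** *Assume (H1)–(H3), and let $\Omega>0$. There is a neighbourhood $U$ of $P_0$ such that the following hold for every $P\in U$ with $\varepsilon>0$, and every $\theta_0$.*

1. *Every regular solution, and hence almost every solution, has $\lambda_-\ge\Omega\varepsilon$.*
2. *Every regular solution has infinitely many terminations. All but finitely many lie in windows and have $|\theta|\le1/\Omega$.*
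3. *For almost every pair of initial conditions, infinitely many windows contain a termination of exactly one of the two solutions.*

The set $U$ is open in all parameters, including the frequencies.

We say that $\omega$ has *Roth type* if, for each $\rho>0$, the quantity $|\mathbf k\cdot\omega|\,|\mathbf k|^{N-1+\rho}$ is bounded away from zero on $\mathbb Z^N\setminus\{0\}$. Almost every $\omega$ has this property, as does every nonzero $\omega$ when $N=1$.

**Theorem 2.** *Assume (H1), (H2) and (A), with $\omega$ of Roth type. Let $\varepsilon\to0^+$ with the other parameters fixed. After a transient, the cycles of every regular solution have length $(1+o(1))\bar T$, where*

$$\bar T=\frac{\tau_V+\tau_C}{\varepsilon}\log\Big(1+\frac{\gamma D}{Y}\Big),$$

*and its terminations have $|\theta|\le\varepsilon^{1/(N+1)-o(1)}$. For every $\theta_0$ and almost every initial condition,*

$$\lambda_\pm\,\bar T=\Big(\frac1{N+1}+o(1)\Big)\log\frac1\varepsilon .$$

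*The error terms do not depend on the solution.*

The hypotheses can be checked for astronomical forcing.

**Theorem 3.** *Take the standard values and $L=\alpha\sum_{n=1}^Nk_n\sin\theta_n$, with $k_n>0$, $N\ge2$ and rationally independent $\omega_n>0$. Then (H1) and (H2) hold for all $\alpha>0$.*

1. *For any frequencies, (H3) holds for all sufficiently small and all sufficiently large $\alpha$.*
2. *If all the periods are at least 23 kyr, (H3) holds for all but finitely many $\alpha$.*

*For pure obliquity forcing ($N=1$, period 41 kyr), (H1), (H2) and (A) hold whenever $0<Q<\kappa$.*

So for obliquity and precession forcing with incommensurate periods of at least 23 kyr, almost every pair of amplitudes gives chaos for all small enough $\varepsilon>0$. For periods near 41 and 23 kyr and $\alpha=1$, evaluating $Z$ gives $Q/\kappa\approx0.66k_1+1.11k_2$.

## 2 Response of a switched oscillator to forcing

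### 2.1 Slow and fast variables

Subtract from $(V,A,C)$ the equilibrium $(V_g,V_g,g-eV_g)$ and the quasiperiodic response of the linear part of (1). For $P$ near $P_0$ the linear part has a simple eigenvalue $-\mu$, where

$$\mu=\frac{\varepsilon}{\tau_V+\tau_C}+O(\varepsilon^2).$$

Its other two eigenvalues are negative and bounded away from zero. Split along the spectral subspaces, then scale and shift the slow coordinate. This is possible because $\gamma\neq0$, and it gives

$$
\dot y=-\mu(y+Y)+\gamma\sigma,\qquad \dot w=Bw+\beta\sigma,\qquad F=y+\ell w+\Phi(\theta).
\tag{2}
$$

Here $w\in\mathbb R^2$, $\ell$ is a linear functional, and $K(t)=\gamma\exp(-\mu t)+\ell\exp(Bt)\beta$. All coefficients depend smoothly on $P$. We use the same letters for their limits at $P_0$, and we keep the minimum of $\Phi$ at $0$. In particular $\Phi\asymp|\theta|^2$.

Since $K(0)=0$ and $K'(0)=-\kappa$,

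$$
\dot F=-\mu(y+Y)+\ell Bw+\partial_\omega\Phi,\qquad
\ddot F=\mu^2(y+Y)+\ell B^2w+\partial_\omega^2\Phi-\kappa\sigma .
\tag{3}
$$

Choose a norm and $\nu>0$ such that $|\ell w|\le\|w\|$ and $\|\exp(Bt)\|\le\exp(-\nu t)$ for $t\ge0$ and all $P$ near $P_0$. We assume $0<\mu<\nu$. The letter $M$ denotes large constants that are uniform near $P_0$, and $\asymp$ means comparability up to such constants.

For large $M_1$, every solution enters and remains in the interior of

$$\mathcal B=\{\|w\|\le M_1,\ -Y-1\le y\le M_1+1\}.$$

Indeed, $w$ is stable with bounded input, $\dot y\ge-\mu(y+Y)$, and $\sigma=0$ when $y>\|w\|$.

Define the *margin* $m=y-2\|w\|$. In $\mathcal B$ it decreases at rate at most $M\mu$ while $\sigma=0$. Also $F\ge m+\|w\|+\Phi$, so

$$
F=0,\ \ m\ge-\delta\quad\Longrightarrow\quad \|w\|+\Phi(\theta)\le\delta,\quad |y|\le\delta .
\tag{4}
$$

Between switches, a tangent vector $(\eta,\xi)$ to $(y,w)$ obeys $\dot\eta=-\mu\eta$ and $\dot\xi=B\xi$. At a simple zero of $F$, differentiating the switching time gives the jump

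$$
(\eta,\xi)\ \mapsto\ (\eta,\xi)-\frac{\eta+\ell\xi}{|\dot F|}\,(\gamma,\beta).
\tag{5}
$$

This map is invertible because $\gamma+\ell\beta=0$. The cone $\mathcal C=\{\|\xi\|\le|\eta|/2\}$ is preserved between switches.

### 2.2 A single deglaciation

We first show that every solution regularly returns to states whose margin is almost nonnegative.

**Lemma 4.** *For each small $\delta>0$ there are a time $T_\delta$ and a neighbourhood of $P_0$ with the following property. If a solution lies in $\mathcal B$ on an interval of length $T_\delta$, then $F>0$ and $m\ge-\delta$ at some time in that interval.*

*Proof.* The flow on $\mathbb T^N$ is minimal at $P_0$. Hence there are $T'$ and $\zeta_0>0$ such that each orbit segment of length $T'$ meets $\{\Phi>2\delta\}$ and spends time at least $\zeta_0$ in $\{\Phi<\delta/8\}$. By compactness we can arrange that this also holds near $P_0$.

Choose $T''$ with $M_1\exp(-\nu T'')\le\delta/16$, and put $T_\delta=n(T''+T')$. If $\mu T_\delta\le1$, integrating the equation for $y$ shows that $\int\sigma\le M$ over the whole interval. So one of its $n$ consecutive blocks of length $T''+T'$ has $\int\sigma\le M/n$.

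Take $n$ large and then $\mu$ small. On the last $T'$ time units of this block, $\|w\|\le\delta/8$, the variation of $y$ is at most $\delta/8$, and $\int\sigma<\zeta_0$. The last inequality gives a time with $\Phi<\delta/8$ and $F\ge0$, at which $y\ge-\delta/4$. Thus $m\ge-\delta$ throughout these $T'$ time units. At a time with $\Phi>2\delta$ we also have $F>0$. ∎

**Lemma 5.** *There is $T\geq1$ such that the following hold for small $\delta$ and $P$ near $P_0$. Suppose that $F(t_0)=0$, $u:=-\dot F(t_0)>0$ and $m(t_0)\ge-2\delta$.*

1. *On $(t_0,t_0+T+1]$, $F$ has exactly one zero $t_0+D'$. It is simple, and $D'<T$.*
2. *For $t\in[t_0+T,t_0+T+1]$ we have $m(t)\ge m(t_0)-M\mu$. In case (A), also $y(t)=\gamma D+o(1)$ and $\|w(t)\|\le\gamma D/16$.*
3. *Suppose a nonzero tangent vector lies in $\mathcal C$ just before $t_0$, with first component $\eta_0$. Then its norm and its first component both have size $\asymp|\eta_0|/u$ on $(t_0,t_0+T+1]$. It satisfies $\|\xi\|\le|\eta|/4$ on $[t_0+T,t_0+T+1]$.*

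*Here $o(1)$ refers to $\delta\to0$ and $P\to P_0$. Moreover $u=o(1)$.*

*Proof.* By (4), $(y,w,\theta)(t_0)=o(1)$, and so $u=o(1)$ by (3). If we continue with $\sigma=1$, then $F(t_0+t)$ converges to $s(t)+\phi(t)$ in $C^2$ on compact intervals.

Let $\psi$ be the value of $\eta+\ell\xi$ just before $t_0$, so $|\psi|\asymp|\eta_0|$. By (5), the tangent vector just after $t_0$ is

$$-\frac{\psi}{u}\big[(\gamma,\beta)+O(u)\big].$$

*Case (A).* We have $\dot F(t_0)<0$, and $\ddot F<0$ on a fixed initial interval because $Q<\kappa$. Together with the convergence to $s+\phi$, this shows that $F$ stays negative until a simple zero at $t_0+D'$, where

$$D'=D+o(1),\qquad \dot F(t_0+D')=K(D)+\phi'(D)+o(1).$$

After that, with $\sigma=0$, $F(t_0+t)$ converges in $C^1$ on compact intervals to $s(t)-s(t-D)+\phi(t)$. This limit has positive slope at $D$ and is positive afterwards. Part 1 follows for any fixed $T>D$.

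For $t\in[t_0+T,t_0+T+1]$ we have $y=\gamma D+o(1)$ and $\|w\|\le\|\beta\|D\exp(-\nu(T-D))+o(1)$. Since $m(t_0)\le2\delta$, part 2 holds for large $T$.

At the second switch, $\eta+\ell\xi=-(\psi/u)(K(D)+o(1))$. Applying (5) again gives, after this switch,

$$
\eta=-\frac\psi u\,(\Gamma+o(1)),\qquad
\Gamma=\gamma-\frac{\gamma K(D)}{K(D)+\phi'(D)}=\frac{\gamma\,\phi'(D)}{K(D)+\phi'(D)}\neq0 .
$$

*Case (B).* Now $\ddot F=Q-\kappa+o(1)>0$ just after $t_0$. Therefore

$$D'=\frac{(2+o(1))u}{Q-\kappa},\qquad \dot F(t_0+D')=(1+o(1))u .$$

Afterwards $F(t_0+t)$ converges to $\phi(t)$ in $C^2$ on compact intervals. Convexity keeps $F$ positive on a fixed initial interval. Since $N\ge2$, (H1) gives $\phi(t)>0$ for all $t>0$. This proves part 1.

For $t\in[t_0+T,t_0+T+1]$,

$$y(t)\ge y(t_0)+\gamma D'-M\mu,\qquad \|w(t)\|\le\|w(t_0)\|+\|\beta\|D'\exp(-\nu(T-1)).$$

Part 2 follows once $2\|\beta\|\exp(-\nu(T-1))\le\gamma$.

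At the second switch,

$$\eta+\ell\xi=\psi(1+o(1))-\frac\psi uK(D')=\psi\Big(\frac{Q+\kappa}{Q-\kappa}+o(1)\Big).$$

After this switch we again have $\eta=-(\psi/u)(\Gamma+o(1))$, now with $\Gamma=2\gamma Q/(Q-\kappa)\ne0$.

In both cases $\|\xi\|\le M_0|\psi|/u$ just after the second switch, with $M_0$ independent of $T$. From then on $\xi$ decays at rate at least $\nu$. Taking $T$ large gives part 3. ∎

### 2.3 Successive glacial cycles

Call a termination at $t_0$ *late* if the solution lies in $\mathcal B$ on $[t_0-T_\delta,t_0]$ and all earlier zeros of $F$ are simple. We do not require the zero at $t_0$ itself to be simple.

**Lemma 6.** *For $P$ sufficiently near $P_0$, every late termination has $m\ge-2\delta$.*

*Proof.* Start from the time in $[t_0-T_\delta,t_0)$ given by Lemma 4. The margin falls at rate at most $M\mu$ while $\sigma=0$. By Lemma 5 it loses at most $M\mu$ over the $T$ time units after each intervening termination, and no other termination occurs during those units. Induction over these terminations gives $m(t_0)\ge-\delta-M\mu T_\delta\ge-2\delta$. ∎

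A regular solution has infinitely many terminations. By Lemma 4, $F$ cannot stay negative. It cannot stay positive either, since $F$ would then approach $\Phi(\theta)-Y$, which takes negative values recurrently.

Let $t_n$ be successive late terminations, and put $u_n=|\dot F(t_n)|$. Between $t_n+T$ and $t_{n+1}$ we have $\sigma=0$, so

$$
\exp\big(-\mu(t_{n+1}-t_n-T)\big)=\frac{Y+y(t_{n+1})}{Y+y(t_n+T)}\ge\frac1M .
\tag{6}
$$

The left side is also the factor by which $\eta$ decays over this interval.

Take a tangent vector in $\mathcal C$, and let $\eta_n$ be its first component just before $t_n$. Lemma 5 and (6) show that it returns to $\mathcal C$ before each later termination, and that

$$
|\eta_{n+1}|\asymp\frac{|\eta_n|}{u_n},\qquad u_n\le u_*,\qquad t_{n+1}-t_n\le\frac M\mu .
\tag{7}
$$

Here $u_*$ can be made as small as we like by taking $\delta$ small and then $P$ near $P_0$. The norm of the vector is $\asymp|\eta_{n+1}|$ throughout $(t_n,t_{n+1})$.

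We next compare neighbouring solutions. Take a regular solution, a termination $t_0$ long after it has entered $\mathcal B$, and put $t_0^*=t_0+T$. The flow maps a neighbourhood of its initial condition diffeomorphically onto a set of states at time $t_0^*$. Shrink this set to a ball and foliate it by segments $J$ parallel to the $y$-axis, parametrized by $z=y(t_0^*)$. Countably many such neighbourhoods cover all regular initial conditions. By Fubini's theorem, it suffices to prove almost-everywhere statements on the segments.

An *$n$-cylinder* is the set of $z\in J$ whose next $n$ terminations are simple and lie in prescribed windows $W_1,\dots,W_n$. Put $t_n^*=\sup W_n+T$.

**Lemma 7.** *Each $n$-cylinder $I$ is an interval. On it, $z\mapsto(y,w)(t_n^*,z)$ is smooth and tangent to $\mathcal C$, and*

$$
\int_I|\partial_zy(t_n^*,z)|\,dz\le M,\qquad |I|\le M(Mu_*)^n .
\tag{8}
$$

*Proof.* The assertions hold for $n=0$. Assume them for $I$, and let $F^0(t,z)$ be the continuation of $F$ from time $t_n^*$ with $\sigma=0$. By the cone condition, $\partial_zF^0$ has one strict sign for all $t\ge t_n^*$ and $z\in I$. Thus the first zero of $F^0(\cdot,z)$ is monotone in $z$. The values of $z$ for which it lies in a given window $W$ form an interval $I'$.

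For $z\in I'$, Lemma 6 and (4) make $w$ small on $W$. So $F^0(\cdot,z)$ is strictly convex on $W$, by (3). If its first zero is double, then $F^0(t,z)\ge0$ for $t_n^*\le t\le\sup W$. Moving $z$ in the direction that raises $F^0$ then removes all zeros up to $\sup W$. Hence a double zero can occur only at an endpoint of $I'$, and the $(n+1)$-cylinder is an interval.

Smoothness and the cone condition follow from Lemma 5. In particular $y(t_{n+1}^*,z)$ is monotone and bounded, which gives the first bound in (8). By (6) and (7) its derivative has size at least $(Mu_*)^{-(n+1)}$, which gives the second. ∎

## 3 Responses of the PP04 model

### 3.1 Chaos and loss of synchronization

*Proof of Theorem 1.* The derivative of the flow up to a late termination is invertible. Some initial tangent vector is therefore carried into $\mathcal C$. If $Mu_*<1$, then (7) gives

$$\lambda_-\ge\frac\mu M\log\frac1{Mu_*}.$$

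Since $\mu\asymp\varepsilon$, part 1 follows by making $u_*$ small. Part 2 follows from Lemma 6 and (4) by making $\delta$ small.

By (8), each segment $J$ contains at most one point with a given infinite sequence of windows. There are only countably many finite sequences of windows. So the regular initial conditions whose sequence eventually agrees with a given one form a null set. Fubini's theorem gives part 3. ∎

### 3.2 The size of the exponent

We need two properties of a Roth-type flow. Fix a small $\rho>0$. In this subsection $M$ may depend on $\rho$.

**Filling.** Every orbit segment of length $Mr^{-(N-1)-\rho}$ meets the ball $|\theta|\le r$. This is the standard estimate that a Diophantine flow of exponent $\tau$ becomes $r$-dense in time $O(r^{-\tau})$; see Berti et al. (2002, Remark 4.1).

**Separation.** For small $r$, visits to $|\theta|\le r$ in distinct windows are at least $M^{-1}r^{-(N-1)/(1+\rho)}$ apart.

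Separation is clear for $N=1$. For $N\geq2$, a time difference $t$ between such visits satisfies $|\omega t-2\pi\mathbf n|\le2r$ for an integer vector $\mathbf n\ne0$ with $|\mathbf n|\le Mt$. The pigeonhole principle gives an integer vector $\mathbf k\ne0$ with $\mathbf k\cdot\mathbf n=0$ and $|\mathbf k|\le Mt^{1/(N-1)}$. Then $t|\mathbf k\cdot\omega|\le2r|\mathbf k|$. The Roth condition now gives $r\ge M^{-1}t^{-(1+\rho)/(N-1)}$, as required.

*Proof of Theorem 2.* As $\varepsilon\to0$ we may let $\delta\to0$ slowly. Equation (6) and Lemma 5 give $t_{n+1}-t_n=(1+o(1))\bar T$. Consequently $w$ is exponentially small in $1/\mu$ during the second half of each cycle.

*Lower bound.* Put $r=\mu^{1/(N+1)}$. The filling time for this radius is $o(1/\mu)$. Within one filling time before $t_n$ there is therefore a time at which $|\theta|\le r$ and $F\geq0$. At that time $y\ge-Mr^2$. It follows that

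$$y(t_n)\ge-Mr^2-M\mu\, r^{-(N-1)-\rho}\ge-Mr^{2-\rho}.$$

Put $r_1=Mr^{1-\rho/2}$. From $F(t_n)=0$ and (3) we obtain

$$
|\theta(t_n)|\le r_1,\qquad |y(t_n)|\le Mr_1^2,\qquad u_n\le Mr_1 .
\tag{9}
$$

By (7), every regular solution has $\lambda_-\bar T\ge(1-\rho/2-o(1))\log(1/r)$.

*Upper bound.* We count cylinders. By (9) and the implicit function theorem, the interglacial after $t_n$ has length $D+O(r_1)$. Thus $y(t_n^*,z)=\gamma D+O(r_1)$ on each $n$-cylinder. Since $y(t_{n+1})=O(r_1^2)$, the equation for $y$ gives

$$\mu(t_{n+1}-t_n^*)=\log(1+\gamma D/Y)+O(r_1).$$

The next termination is therefore confined to an interval of length $Mr_1/\mu$, and it has $|\theta|\le r_1$. By separation, the number of possible windows is at most

$$\Theta:=1+M\frac{r_1}{\mu}\,r_1^{(N-1)/(1+\rho)}\le r^{-1-O(\rho)}$$

for small $\varepsilon$. So $J$ has $O(\Theta^n)$ nonempty $n$-cylinders.

Sum the first bound in (8) over these cylinders. Markov's inequality and the Borel–Cantelli lemma show that, for almost every regular $z$,

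$$|\partial_zy(t_n^*,z)|\le n^2\Theta^n\quad\text{for all large }n.$$

By (7), this gives $\prod_{k\le n}u_k^{-1}\le n^2(M\Theta)^n$. Using (7) again, every vector in $\mathcal C$ grows by at most $n^2(M\Theta)^n$ over $n$ cycles, with a larger $M$. The cone spans the tangent space, so

$$\lambda_+\bar T\le(1+O(\rho)+o(1))\log(1/r).$$

Finally, $\rho$ is arbitrary and $\log(1/r)\sim\log(1/\varepsilon)/(N+1)$. ∎

### 3.3 Obliquity and precession forcing

*Proof of Theorem 3.* Put $q_n=\alpha k_n|Z(\mathrm i\omega_n)|>0$. After translation, $\Phi=\sum q_n(1-\cos\theta_n)$ and $Y=0.05+\sum q_n$. This gives (H1) and (H2). Since $Q=\sum q_n\omega_n^2$ is proportional to $\alpha$, case (B) covers all large $\alpha$. It remains to consider $Q<\kappa$.

For the standard values, $\gamma=0.013$ and $s=\gamma v$, where

$$v(t)=t-\frac{99}4+\frac{336}{11}\exp\Big(-\frac t{12}\Big)-\frac{255}{44}\exp\Big(-\frac{4t}{15}\Big).$$

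The derivative $v'$ is a combination of three real exponentials, one of them constant, so it has at most two zeros. One zero is at $0$, and $v''(0)<0<v'(\infty)$. Thus $s$ first decreases and then increases. It has one positive zero $D_0$, which is simple. Since $v(18)>0.01$, we have $D_0<18$.

*Reduction to one zero.* Suppose that $s+\phi$ has exactly one positive zero $D$, and that this zero is simple. Let $t>D$.

- If $t-D\le D_0$, then $s(t-D)\le0<s(t)+\phi(t)$.
- If $t-D>D_0$, then $s(t)>s(t-D)$.

So the inequality in (A) holds. Now write $\phi=\alpha\phi_0$. The identity $\alpha=-s(D)/\phi_0(D)$ shows that $D$ determines $\alpha$. The analytic function $\phi_0'$ has finitely many zeros in $[0,18]$. Hence $\phi'(D)=0$ for at most finitely many such $\alpha$. For pure obliquity forcing it never vanishes, because $0<D<18<41/2$.

For small $\alpha$, the function $(s+\phi)/t^2$ is a $C^1$-small perturbation of $s/t^2$ on $[0,18]$. It therefore has exactly one zero there, and this zero is simple. Also $s+\phi>0$ on $[18,\infty)$. This proves part 1.

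*Periods of at least 23 kyr.* Put $\omega_*=2\pi/23$ and $S(t)=\sin(\omega_*t/2)$. Since $x\cot x$ decreases on $(0,\pi)$, each ratio $\sin(\omega_nt/2)/S(t)$ is nondecreasing on $(0,23)$. So $\phi/S^2$ is nondecreasing there. We show that $(v/S^2)'>0$ on $(0,18]$. Then $(s+\phi)/S^2$ rises with positive slope from $2(Q-\kappa)/\omega_*^2<0$ to a positive value, and the reduction applies.

Define

$$G=v'S-2vS',\qquad E=v'''+\omega_*^2v',\qquad I=G'S-GS' .$$

Direct differentiation gives

$$\Big(\frac v{S^2}\Big)'=\frac G{S^3},\qquad \Big(\frac GS\Big)'=\frac I{S^2},\qquad I(t)=\int_0^tS^2E .$$

Also $G/S\to0$ as $t\to0$. Like $v'$, the function $E$ has at most two zeros, and $E(0)>0$.

At $t=11.5$ we have $S=1$ and $S'=0$. The two exponentials in $v$ equal $0.38353$ and $0.04658$ to five places, so to four places

$$v=-1.8048,\qquad v'=0.0957,\qquad v''=0.0622,\qquad v'''=-0.0017 .$$

Since $\omega_*^2=0.07463$ to five places, at this time

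$$G=v'>0.09,\qquad I=v''+\tfrac12\omega_*^2v\in(-0.006,-0.004),\qquad E>0.005 .$$

Because $I(11.5)<0$, the function $E$ is negative somewhere in $(0,11.5)$. Both of its zeros therefore lie in that interval. Hence $I$ changes sign exactly once on $(0,11.5]$, from positive to negative. So $G/S$ rises from $0$ and then falls to a value above $0.09$, and it is positive on $(0,11.5]$.

On $[11.5,18]$ we have $E>0$, so $I>-0.006$ and

$$\frac GS>0.09-0.006\cdot\frac{23}{\pi}\tan\frac{6.5\pi}{23}>0.03 .$$

This proves part 2 and the statement about obliquity forcing. ∎

### 3.4 The smoothed switch

Numerical studies replace $\mathcal H(x)$ by $(1+\tanh\chi x)/2$. By Lemma A2, finite-time exponents of this model converge almost everywhere to those of (1) as $\chi\to\infty$. There is also an infinite-time statement.

**Proposition 8.** *In case (A) of Theorem 1, shrink $U$ if necessary and fix $P\in U$ with $\varepsilon>0$. For all sufficiently large $\chi$ and every $\theta_0$, the smoothed model has uncountably many solutions with $\lambda_-\ge\Omega\varepsilon$.*

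*Proof.* Call a $C^1$ arc of states at a common time *admissible* if it is tangent to $\mathcal C$, lies in

$$\{\gamma D/2\le y\le2\gamma D,\ \|w\|\le\gamma D/8\},$$

and has length $\zeta_0$ in the $y$-direction. We choose $\zeta_0$ below, and take $M_1$ large enough that this region lies in $\mathcal B$. Under (1), the first termination of each point of the arc occurs after a time $\asymp1/\mu$. It is therefore late, and lies in one of at most $n_0$ windows, where $n_0$ depends only on $P$.

Take either half of the arc and parametrize it by $z=y$. As in Lemma 7, divide it into pieces according to the window $W$ of the first termination. On a piece, put $\Psi(z)=-\min_WF^0(\cdot,z)$. This function decreases at a rate $\asymp1$, and convexity gives $u^2\asymp\Psi$. Every piece except the highest one ends where $\Psi=0$. There are two cases.

- Suppose the highest piece has length at least $\zeta_0/4$. After one deglaciation, its middle third has $y$-length at least $\zeta_0/(Mu_*)\ge2\zeta_0$.
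- Otherwise another piece has length $\zeta\ge\zeta_0/(4n_0)$. On its middle third $u\asymp\sqrt\zeta$, so the image has $y$-length at least $\sqrt\zeta/M$. This exceeds $2\zeta_0$ if $\zeta_0$ is small enough.

On the selected middle third, $\Psi$ is bounded below by a positive multiple of $\zeta_0/n_0$. The same is true of $F^0$ before $W$. Thus all the selected trajectory segments, followed up to time $\sup W+T$, lie in one compact family of segments with simple zeros. By Lemma A2 the smoothed flow is uniformly $C^1$-close to (1) on this family.

Lemma 5 places the images strictly inside both the admissible region and the cone. So for large $\chi$, every admissible arc contains two disjoint closed subarcs that the smoothed flow maps onto admissible arcs. This takes time at most $M/\mu$ and multiplies $|\eta|$ by at least $1/(Mu_*)$. Iterating gives uncountably many solutions, and the bound on $\lambda_-$ follows as in Theorem 1. ∎

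## 4 Discussion

When glaciation is slow, chaos is the typical response of PP04 to obliquity and precession forcing. The slow drift allows the threshold to be reached only near an extremum of the filtered forcing, so each crossing is nearly tangential. A small change in ice volume then causes a much larger change in the timing of the termination. The forcing converts this into a change in the amount of ice lost, and the next glaciation damps it by only a bounded factor. Apart from the check of hypotheses in Section 3.3, the proofs use only the form (2), and they allow $w$ to have any finite dimension.

The results have three limits.

- The neighbourhood $U$ is not explicit. We have not shown that it contains $\varepsilon=0.35$, and the sawtooth cycles in our limit are much longer than 100 kyr.
- The statements about the LLE of almost every trajectory concern the Heaviside switch. For the smoothed switch, the set in Proposition 8 may have measure zero.
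- We do not treat the Saltzman–Maasch or van der Pol–Duffing models, for which Ashwin et al. (2018) also report chaos.

### 4.1 Implications for the predictability of ice ages

Sharp pacing can coexist with complete loss of synchronization. In Theorem 2 the forcing phase at terminations becomes arbitrarily concentrated as $\varepsilon\to0$. Yet almost every pair of histories uses different windows infinitely often. A strong statistical link between terminations and orbital phase therefore cannot by itself show that the orbit determines the sequence of ice ages.

The estimates also bound the forecast horizon. In the setting of Theorem 2, spread an ensemble uniformly over a segment $J$ of length $\zeta$. By (8) and (9), the fraction that follows any prescribed sequence of $n$ windows is at most

$$M\zeta^{-1}\varepsilon^{(1-o(1))\,n/(N+1)} .$$

No forecast of the sequence can remain likely for much more than $(N+1)\log(1/\zeta)/\log(1/\varepsilon)$ cycles. Additional frequencies reduce the error growth per cycle. They make close approaches to the extremum rarer, so the threshold is crossed less tangentially.

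## Appendix A. Lyapunov exponents for the switched system

**Lemma A1.** *For every $\theta_0$, almost every initial condition gives a regular solution.*

*Proof.* Discard the null set on which $F(0)=0$. Suppose a solution has a first non-simple zero at $t_*$. By (3), $\ddot F+\kappa\sigma$ is continuous along the solution. It is at most $0$ at a positive local maximum of $F$, and at least $\kappa$ at a negative local minimum. Such extrema cannot both accumulate at $t_*$. So only finitely many zeros precede $t_*$, say $n$.

The initial conditions whose first $n$ zeros exist and are simple form an open set. On this set, continue each solution past its $n$th zero with $\sigma$ frozen. For these later times, $(x,t)\mapsto(X(t),t)$ is a local diffeomorphism of $\mathbb R^4$.

The linear parts of $F$ and $\dot F$ are independent, since they take the values $0$ and $-\kappa$ on $(\gamma,\beta)$ and the first is nonzero. Hence $\{F=\dot F=0\}$ is a two-dimensional surface in $\mathbb R^4$. Its preimage projects to a null set of initial conditions in $\mathbb R^3$. Now take the union over $n$. ∎

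**Lemma A2.** *Consider data $(x,\theta_0,t)$ for which $F$ has only simple zeros in $[0,t]$, and none at the endpoints. As $\chi\to\infty$, the smoothed flow and its $x$-derivative converge to those of (1), uniformly on compact sets of such data.*

*Proof.* Take $\chi\to\infty$ along a convergent sequence of such data. Any limit of the smoothed solutions is a Filippov solution, and so equals the unique solution with simple zeros. By the first formula in (3), $F_\chi\to F$ in $C^1$. The measures

$$\tfrac\chi2\operatorname{sech}^2(\chi F_\chi(t'))\,dt'$$

therefore have bounded mass. They converge weakly to point masses of weight $1/|\dot F|$ at the zeros of $F$.

The smoothed variational equation is the free equation for $(\eta,\xi)$ plus the term $-(\gamma,\beta)(\eta+\ell\xi)$ times this measure. Gronwall's inequality bounds its solutions uniformly. Since $\gamma+\ell\beta=0$, the functions $\eta+\ell\xi$ are uniformly Lipschitz. We can therefore pass to the limit in the integral equation, which gives the jump rule (5). The limiting flow and its derivative are continuous at such data, so the convergence is uniform on compact sets. ∎
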